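\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kg}{\mathcal{G}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tM}{\widetilde{M}}
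\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title[Duality and the Euclid-Fourier-Mukai algorithm]{Duality and the Euclid-Fourier-Mukai algorithm for elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardara and Hein studied the birational maps given by the relative Fourier-Mukai transform between moduli spaces of sheaves on an elliptic K3 surface. These maps are isomorphisms in small dimension, are Mukai flops in the next range of dimensions, and always identify the Picard groups. We give a short proof of all three statements by factoring the transform through the dual. One factor is an isomorphism in both ranges. The other sends a vector bundle to its dual, and is resolved by dualizing the universal sheaf on a blow-up.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\to\PP^1$ be an elliptic K3 surface with a section and integral fibers, and let $\Psi:\Db(X)\to\Db(\hX)$ be the Fourier-Mukai transform to its compactified relative Jacobian. Take a Mukai vector $v$ of rank $r$ and fiber degree $-d$, where $0<d<r$ are coprime. Write $2t$ for the dimension of the moduli space $M_X(v)$ of stable sheaves for a fiberlike polarization. The functor $\Psi[1]$ gives a birational map
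$$\ee:M_X(v)\dashrightarrow M_{\hX}(\hat v)$$
to a moduli space of sheaves of rank $d$ and fiber degree $r$. The main result of Bernardara and Hein \cite{BH} has three parts: $\ee$ is an isomorphism for $t<r$; it is a Mukai flop for $r\le t<r+d$, trivial exactly when $t=r=2$; and it identifies the Picard groups for every $t$. We reprove these as Theorems \ref{thm:iso}, \ref{thm:flop} and \ref{thm:pic}.

The proof rests on the contravariant functor $\DD(G)=\Psi(G^\vee)[1]$, which factors $\ee$ as
$$M_X(v)\ \overset{\vee}{\dashrightarrow}\ M_X(v^\vee)\ \overset{\DD}{\dashrightarrow}\ M_{\hX}(\hat v).$$
The functor $\DD$ interchanges rank and fiber degree, and its inverse is given by the same formula. The bound $t<r+d$ is symmetric too. So one argument, made in one direction, shows that the second arrow is an isomorphism for $t<r+d$. The first arrow is an isomorphism for $t<r$, because all the sheaves are then locally free. For $r\le t<2r$ we blow up the locus of sheaves which are not locally free. On the blow-up the universal sheaf is locally isomorphic to its own dual. That dual is therefore a flat family, and it defines the flop.

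The birational description of these moduli spaces goes back to Friedman \cite{Fr} in rank two. Bridgeland \cite{Br} treated arbitrary rank with relative Fourier-Mukai transforms, and obtained isomorphisms with Hilbert schemes in small dimension. Bernardara and Hein recover these by iterating $\ee$. Their proof uses Postnikov stability, separate analyses of $\Psi$ and of its inverse on sheaves, and, for the Picard groups, dimension counts on stratifications of both moduli spaces. Later work proceeds by wall crossing and covers more general elliptic surfaces: Lo and Martinez \cite{LM} use Bridgeland stability, and Yoshioka \cite{Y2,Y3} uses stability conditions for sheaves with torsion. In particular, \cite{Y2} obtains isomorphisms in codimension one and computes Picard groups. The proof below needs no auxiliary notion of stability and no stratification. It also constructs the common blow-up of the two sides of the flop, where \cite{BH} identifies the two centers as dual projective bundles.

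Several of our ingredients are known. The composition of the transform with the dual is used in \cite{Y1,Y2,LM}, and Bayer and Macr\`i \cite{BM} use the derived dual to cross the Gieseker-Uhlenbeck wall. Testing a transform by morphisms to the fibers of its kernel is a method of \cite{Br}. From \cite[Section 2.6]{BH} we take the idea of bounding a quotient on a fiber by the expected dimension attached to its kernel, and from \cite{Fr} the construction of bundles by elementary modifications along fibers. The local self-duality is a case of the self-duality of rank two reflexive sheaves \cite{Ha}. Here it replaces the usual construction of such flops by elementary modification of a universal family, as in \cite{Ma,AB}. Finally, once $\ee$ is known to be birational, the statement on Picard groups follows from a standard property of varieties with trivial canonical bundle (see \cite{Hu1}, and \cite{MO} for a similar use), whose proof we include.

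Section 2 lists the general facts that we quote and introduces $\DD$. Section 3 treats the isomorphisms and shows that $\ee$ is birational for every $t$. Section 4 constructs the flop, and Section 5 compares the Picard groups.

The ground field is $\CC$. We write $E^*$ for the ordinary dual and $E^\vee$ for the derived dual. Projective bundles parameterize one-dimensional quotients.

\section{Fiber-stable sheaves and a Fourier-Mukai duality}

Let $\pi:X\to\PP^1$ be a projective elliptic K3 surface with a section $\sigma$ and fiber class $f$. We assume that all fibers are integral. This covers the nodal fibers of \cite{BH}, understood as usual to be irreducible, and it allows cusps. In this section we recall the basic properties of the moduli spaces and of $\Psi$, and we define $\DD$.

\subsection{Fiber-stable sheaves}
The \emph{type} of a Mukai vector $w=(r,\Lambda,c)$ is the pair $(r,\Lambda.f)$. We set
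$$w^\vee=(r,-\Lambda,c),\qquad t(w)=1+\tfrac12\Lambda^2-rc .$$
For an object $E$ with Mukai vector $w$ we write $t(E)=t(w)$, so that $\chi(E,E)=2-2t(E)$. A sheaf $S$ supported on finitely many fibers has a Mukai vector of the form $(0,af,\chi(S))$. For $w$ of type $(r,e)$ the definition gives
\begin{equation}\label{eq:t}
t\bigl(w-(0,af,b)\bigr)=t(w)-ae+rb .
\end{equation}

\begin{definition}
A sheaf on $X$ is \emph{fiber-stable} if it is torsion free, its rank is positive and coprime to its fiber degree, and its restriction to a general fiber is a stable vector bundle.
\end{definition}

Let $w$ have positive rank, coprime to its fiber degree. There are polarizations, called fiberlike or suitable, for which semistability, stability and fiber-stability agree on sheaves with Mukai vector $w$; see \cite[Proposition 7.1]{Br} and \cite[Section 5.3]{HL}. Thus the fiber-stable sheaves have a projective moduli space $M_X(w)$. It is fine by coprimality \cite[Theorem 4.6.5]{HL}. If it is not empty, it is smooth and symplectic of dimension $2t(w)$ \cite{Mu}, and it is connected \cite[Theorem 4.1]{KLS}. In particular,
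\begin{equation}\label{eq:pos}
t(E)\ge 0\quad\text{for every fiber-stable sheaf }E .
\end{equation}
If $E$ is fiber-stable of rank $r$, so is $E^{**}$, and \eqref{eq:t} and \eqref{eq:pos} give
\begin{equation}\label{eq:length}
r\cdot\operatorname{length}(E^{**}/E)=t(E)-t(E^{**})\le t(E).
\end{equation}

\subsection{The duality}
The compactified relative Jacobian $\hX$ parameterizes the torsion free sheaves of rank one with $\chi=0$ on the fibers of $\pi$. Let $\kp$ be the normalized Poincar\'e sheaf on $X\times\hX$, and let $p,\hat p$ be the projections. We use the following facts from \cite[Section 6.2]{BBH} and \cite[Sections 4 and 5]{Br}.
\begin{itemize}
\item The section gives an isomorphism $X\cong\hX$ under which $\kp$ is symmetric. The sheaf $\kp$ is flat over both factors.
\item The sheaves $\kp_y$ on $X$, for $y\in\hX$, satisfy $\Hom(\kp_y,\kp_{y'})=0$ for $y\ne y'$.
\item The functor $\Psi=R\hat p_*(p^*(-)\otimes^L\kp)$ is an equivalence and sends the type $(a,b)$ to $(b,-a)$. On a smooth fiber it restricts to the Fourier-Mukai equivalence of that elliptic curve.
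\end{itemize}
Define contravariant functors between $\Db(X)$ and $\Db(\hX)$ by
$$\DD(G)=R\hat p_*R\mathcal{H}om(p^*G,\kp)[1],\qquad
\widehat\DD(F)=Rp_*R\mathcal{H}om(\hat p^*F,\kp)[1].$$
We have
\begin{equation}\label{eq:factor}
\Psi(E)[1]=\DD(E^\vee).
\end{equation}
Hence $\DD$ is an anti-equivalence. It preserves $t$ and sends the type $(r,d)$ to $(d,r)$. The natural isomorphisms
$$\Hom(F,\DD G)=\Hom(G\boxtimes F,\kp[1])=\Hom(G,\widehat\DD F)$$
show that $\widehat\DD$ is its inverse. By the symmetry of $\kp$, whatever we prove for $\DD$ holds for $\widehat\DD$.

\subsection{Families}\label{sec:families}
The functors $\DD$, $\widehat\DD$ and $(-)^\vee$ can be applied to families, and they commute with derived base change. In a family of complexes, the members which are sheaves form an open set, over which they make up a flat family of sheaves (cf.\ \cite[2.4]{Br} and \cite[Lemma 3.31]{Hu2}). Stability is open as well. So for each of these functors, and for their compositions, the sheaves with fiber-stable image form an open subset of the moduli space. The functor maps this subset isomorphically onto an open subset of the target moduli space, the inverse morphism coming from the inverse functor. This is the map \emph{induced} by the functor. It is birational as soon as its domain is not empty.

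\section{Isomorphisms in small dimension}

Fix a Mukai vector $v$ of type $(r,-d)$, with $0<d<r$ coprime and $t=t(v)\ge0$. Let $\hat v$ be its image under $\Psi[1]$. Then $\hat v$ has type $(d,r)$, and $t(\hat v)=t$. We prove the following theorem, and then use it to construct $\ee$ for all $t$.

\begin{theorem}\label{thm:iso}
For $t<r$, the functor $\Psi[1]$ induces an isomorphism $M_X(v)\cong M_{\hX}(\hat v)$.
\end{theorem}

\subsection{From $M_X(v^\vee)$ to $M_{\hX}(\hat v)$ and back}
For a sheaf $G$ on $X$, put
$$J(G)=\{y\in\hX \mid \Hom(G,\kp_y)\ne0\}.$$
Since there are no nonzero maps between distinct $\kp_y$, for a subsheaf $K\subset G$ we have
\begin{equation}\label{eq:J}
G/K\cong\kp_{y_1}\oplus\dots\oplus\kp_{y_n}\quad\Longrightarrow\quad J(G)\subset J(K)\cup\{y_1,\dots,y_n\}.
\end{equation}
In the next two lemmas, $r$ and $d$ are any coprime positive integers; we do not require $d<r$.

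\begin{lemma}\label{lem:criterion}
Let $G$ be fiber-stable of type $(r,d)$. If $J(G)$ is finite, then $\DD(G)$ is a fiber-stable sheaf.
\end{lemma}

\begin{proof}
The derived fiber of $\DD(G)$ at $y$ is $R\Hom(G,\kp_y)[1]$. As $G$ is torsion free, $\Ext^2(G,\kp_y)=\Hom(\kp_y,G)^*=0$. So $\DD(G)$ is locally a complex of vector bundles $V^{-1}\to V^0$, and the kernel of this map on the fibers at $y$ is $\Hom(G,\kp_y)$. The map is thus injective, and its cokernel $\DD(G)$ is locally free outside the finite set $J(G)$. A sheaf of homological dimension at most one on a smooth surface has no nonzero subsheaf of finite length. Hence $\DD(G)$ is torsion free.

On a general fiber, $\DD(G)$ restricts to a vector bundle which is, up to shift, the transform of a simple bundle. It is therefore simple, and a simple bundle on an elliptic curve is stable \cite[Remark 3.4]{Br}.
\end{proof}

\begin{lemma}\label{lem:finite}
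Let $G$ be fiber-stable of type $(r,d)$. If $t(G)<r+d$, then $J(G)$ is finite.
\end{lemma}

\begin{proof}
We use induction on $t(G)\geq 0$. If $J(G)$ is not empty, take a nonzero map $G\to\kp_y$. Its kernel $K$ is fiber-stable of type $(r,d)$. Since the fiber supporting $\kp_y$ is integral, the image has finite colength $b\ge0$ in $\kp_y$, and so has Mukai vector $(0,f,-b)$. By \eqref{eq:t} and \eqref{eq:pos},
$$0\le t(K)=t(G)-d-rb .$$
This forces $b=0$, that is, $G/K\cong\kp_y$. It also gives $t(K)<t(G)$. So $J(K)$ is finite, and \eqref{eq:J} applies.
\end{proof}

\begin{proposition}\label{prop:duality}
For $t<r+d$, the functor $\DD$ induces an isomorphism $M_X(v^\vee)\cong M_{\hX}(\hat v)$.
\end{proposition}

\begin{proof}
By the two lemmas, $\DD$ maps the first space to the second. By the same lemmas, with $r$ and $d$ interchanged, its inverse $\widehat\DD$ maps the second to the first.
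\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By \eqref{eq:length}, all sheaves in $M_X(v)$ and $M_X(v^\vee)$ are locally free, so dualizing is an isomorphism between these spaces. Compose it with Proposition \ref{prop:duality} and use \eqref{eq:factor}.
\end{proof}

\subsection{The birational map and its iteration}
We now drop the bound on $t$.

\begin{proposition}\label{prop:birational}
Let $w$ have positive rank, coprime to its fiber degree, and let $t(w)\ge0$. Then $M_X(w)$ is not empty. Moreover, for every $v$ as above, $\Psi[1]$ induces a birational map $\ee:M_X(v)\dashrightarrow M_{\hX}(\hat v)$.
\end{proposition}

\begin{proof}
We use induction on the rank. In rank one, $M_X(w)\cong\Hilb^{t(w)}(X)$. In higher rank, a twist by a multiple of $\sigma$ turns $w$ into a vector $v$ of type $(r,-d)$ with $0<d<r$. By Section \ref{sec:families}, \eqref{eq:factor} and Lemma \ref{lem:criterion}, both claims follow if we find a vector bundle $E\in M_X(v)$ with $J(E^*)$ finite.

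Write $t=t_0+nd$ with $0\le t_0<d$, and set $v_0=v+(0,nf,0)$. By \eqref{eq:t}, we have $t(v_0)=t_0<r$. Theorem \ref{thm:iso} identifies $M_X(v_0)$ with a moduli space of sheaves of rank $d$ on $\hX\cong X$, which is not empty by induction. Take $E_0\in M_X(v_0)$. It is locally free by \eqref{eq:length}, and $J(E_0^*)$ is finite by Lemma \ref{lem:finite}.

Choose distinct smooth fibers $C_1,\dots,C_n$ on which $E_0$ is stable. Since $\chi(E_0^*|_{C_i})=d>0$, there is a nonzero map $E_0|_{C_i}\to\ko_{C_i}$. By stability its image has degree greater than $-d/r>-1$, so the map is surjective. Hence the kernel $E$ of $E_0\to\bigoplus_i\ko_{C_i}$ is a vector bundle in $M_X(v)$. The normal bundle of a fiber is trivial, so dualizing gives
$$0\longrightarrow E_0^*\longrightarrow E^*\longrightarrow\textstyle\bigoplus_i\ko_{C_i}\longrightarrow0 .$$
Each $\ko_{C_i}$ is one of the sheaves $\kp_y$. So $J(E^*)$ is finite by \eqref{eq:J}.
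\end{proof}

Alternating twists by multiples of $\sigma$ with the maps $\ee$ lowers the rank until it is one. This is the Euclid-Fourier-Mukai algorithm of \cite{BH}. It gives a birational map $M_X(w)\dashrightarrow\Hilb^{t(w)}(X)$. By Theorem \ref{thm:iso}, this map is an isomorphism if every rank greater than one met along the way exceeds $t(w)$.

\section{Mukai flops between the moduli spaces}

We turn to the range $r\le t<r+d$, and first recall the notion of flop from \cite[Section 3]{Mu}. Let $\kg$ be a vector bundle of rank $r\ge2$ on a smooth projective variety $B$. Suppose that $Z=\PP(\kg)$ and $Z'=\PP(\kg^*)$ are embedded with codimension $r-1$ in smooth symplectic varieties $M$ and $M'$. An isomorphism $M\setminus Z\cong M'\setminus Z'$ is a \emph{Mukai flop} with center $Z$ if it extends to an isomorphism ${\rm Bl}_ZM\cong{\rm Bl}_{Z'}M'$, and the common exceptional divisor maps isomorphically onto the incidence variety in $Z\times_BZ'$.

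For $r=2$ both blow-ups are trivial, and the flop extends to an isomorphism $M\cong M'$. For $r>2$ it is undefined at every point of $Z$, because the exceptional fiber $\PP^{r-2}$ over such a point embeds in $M'$.

\begin{theorem}\label{thm:flop}
Let $r\le t<r+d$, and set $u=v+(0,0,1)$. Then $\ee$ is a Mukai flop. Its center is the locus of sheaves which are not locally free, and this locus is a $\PP^{r-1}$-bundle over $X\times M_X(u)$. The map $\ee$ extends to an isomorphism if and only if $t=r=2$.
\end{theorem}

By \eqref{eq:factor} and Proposition \ref{prop:duality}, we have to study the map $E\mapsto E^*$ between the locally free loci of
$$M=M_X(v)\qquad\text{and}\qquad M'=M_X(v^\vee).$$
For this we only use $r\le t<2r$, so that $M$ and $M'$ play symmetric roles.

\subsection{The center of the flop}
By \eqref{eq:length}, a sheaf $E\in M$ which is not locally free has $E^{**}/E\cong k(x)$ for a single point $x$. Let $\ke$ be a universal sheaf on $X\times M$. We use analytic coordinates to check local properties of algebraic sheaves and morphisms.

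\begin{lemma}\label{lem:local}
Suppose that $E=\ke_m$ is not locally free at $x$. Near $(x,m)$ there is a resolution
\begin{equation}\label{eq:local}
0\longrightarrow\ko\xrightarrow{\ (z_1,z_2,g_1,\dots,g_{r-1})\ }\ko^{r+1}\longrightarrow\ke\longrightarrow0,
\end{equation}
where $z_1,z_2$ are coordinates relative to $M$ vanishing at $(x,m)$, and the $g_i$ are functions on $M$ vanishing at $m$.
\end{lemma}

\begin{proof}
Near $x$ we have $E\cong\mathfrak m_x\oplus\ko^{r-1}$. This sheaf has $r+1$ generators and one relation, whose entries are two coordinates at $x$ followed by zeros. By flatness this resolution lifts to a resolution of $\ke$, with a relation $(z_1,z_2,h_1,\dots,h_{r-1})$. The functions $z_1,z_2$ and the projection to $M$ identify $X\times M$ locally with $\CC^2\times M$. So each $h_i$ is congruent modulo $(z_1,z_2)$ to a function $g_i$ on $M$, and a change of basis of $\ko^{r+1}$ replaces $h_i$ by $g_i$.
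\end{proof}

Let $\Sigma\subset X\times M$ be the subscheme defined by the $r$-th Fitting ideal of $\ke$. It is supported where $\ke$ is not locally free, and in \eqref{eq:local} its ideal is $(z_1,z_2,g_1,\dots,g_{r-1})$. The projection $\Sigma\to M$ is proper, injective and locally an embedding. So it maps $\Sigma$ isomorphically onto a closed subscheme $Z\subset M$, with local equations $g_1,\dots,g_{r-1}$. Define $Z'\subset M'$ in the same way.

We have $0\le t(u)=t-r<r$. By Proposition \ref{prop:birational} and \eqref{eq:length}, the space $M_X(u)$ is not empty and consists of vector bundles, and dualizing identifies it with $M_X(u^\vee)$. Let $\kg$ be a universal bundle on $B=X\times M_X(u)$. A point of $\PP(\kg)$ is a triple $(x,G,[q])$, where $q$ is a nonzero linear form on the fiber $G(x)$.

\begin{lemma}\label{lem:center}
Sending $(x,G,[q])$ to $\ker(q:G\to k(x))$ defines an isomorphism $\PP(\kg)\cong Z$. Likewise $\PP(\kg^*)\cong Z'$. In particular, $Z$ and $Z'$ are smooth of codimension $r-1$.
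\end{lemma}

\begin{proof}
The kernels form a flat family, which gives a morphism $\PP(\kg)\to M$. It factors through $Z$ because $\PP(\kg)$ is reduced.

Conversely, on $X\times Z$ the $g_i$ vanish. So the restriction $\ke_Z$ is locally $I\oplus\ko^{r-1}$, where $I=(z_1,z_2)$ is the ideal of $\Sigma$ in $X\times Z$. As $z_1,z_2$ is a regular sequence, $I^{**}=\ko$. Hence $\ke_Z^{**}$ is a vector bundle, and $\ke_Z^{**}/\ke_Z$ is a line bundle on $\Sigma$, which is the graph of a morphism $Z\to X$. This is a family of triples $(x,G,[q])$ with kernel $\ke_Z$, and it defines the inverse morphism $Z\to\PP(\kg)$.

Finally, $\dim\PP(\kg)=2+2(t-r)+(r-1)=2t-(r-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flop}}
Let $\tM$ and $\tM'$ be the blow-ups of $M$ along $Z$ and of $M'$ along $Z'$. Let $W\subset\tM$ be the exceptional divisor, and let $\tE$ be the pull-back of $\ke$ to $X\times\tM$. By Lemma \ref{lem:center}, the $g_i$ are part of a coordinate system on $M$. Near a point of $W$ we can therefore write
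$$(g_1,\dots,g_{r-1})=s\lambda .$$
Here $s$ is an equation of $W$, the vector $\lambda$ vanishes nowhere, and $[\lambda]$ gives homogeneous coordinates on the fibers $\PP^{r-2}$ of $W\to Z$.

\begin{lemma}\label{lem:selfdual}
The sheaves $\tE$ and $\tE^*$ are locally isomorphic on $X\times\tM$.
\end{lemma}

\begin{proof}
This is clear where $\tE$ is locally free. Near any other point, $\tE$ is presented by the relation $(z_1,z_2,s\lambda)$, which a change of basis turns into $(z_1,z_2,s,0,\dots,0)$. So $\tE\cong\kr\oplus\ko^{r-2}$, where $\kr=\coker(a:\ko\to\ko^3)$ and $a=(z_1,z_2,s)$. Since $a$ is a regular sequence, the Koszul complex
$$0\longrightarrow\ko\xrightarrow{\ a\ }\ko^3\xrightarrow{\ a\times\ }\ko^3\xrightarrow{\ a\,\cdot\ }\ko$$
is exact. It identifies $\kr$ with the kernel of the last map, which is $\kr^*$.
\end{proof}

It follows that $\tE^*$ is flat over $\tM$ with torsion free fibers, and that it has the same Fitting ideals as $\tE$. Each of its fibers agrees with the dual of a sheaf in $M$ outside at most one point of $X$, and so is fiber-stable. We obtain a morphism
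$$\varphi:\tM\longrightarrow M'$$
which is $E\mapsto E^*$ outside $W$.

Fitting ideals commute with base change. So the $r$-th Fitting subscheme of $\tE$ projects isomorphically onto $W$, and that of $\tE^*$ projects isomorphically onto $\varphi^{-1}(Z')$. Hence $\varphi^{-1}(Z')=W$ as schemes. As $W$ is a Cartier divisor, $\varphi$ lifts to a morphism $\tM\to\tM'$. By symmetry we also get a morphism $\tM'\to\tM$. The two are mutually inverse on the dense open sets of vector bundles, and hence everywhere.

We now compute $\varphi$ at the point $[\lambda]$ of $W$ over $E=\ker(q:G\to k(x))$. The resolution \eqref{eq:local} identifies $E\subset G$ near $x$ with $\mathfrak m_x\oplus\ko^{r-1}\subset\ko\oplus\ko^{r-1}$. So it identifies the hyperplane $\ker q\subset G(x)$ with $\CC^{r-1}$, and $[\lambda]$ runs through the lines in this hyperplane. The fiber $E'$ of $\tE^*$ at our point maps to $E^*=G^*$ by restriction. This map is an isomorphism outside $x$, so it embeds $E'$ in its double dual, with colength one. A local section of $\tE^*$ is a triple $(\alpha_1,\alpha_2,\gamma)\in\ko\oplus\ko\oplus\ko^{r-1}$ with
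$$\alpha_1z_1+\alpha_2z_2+s\,(\gamma\cdot\lambda)=0 .$$
As $s$ is not a zero divisor modulo $(z_1,z_2)$, we get $\gamma\cdot\lambda\in(z_1,z_2)$. So $E'$ lies in the kernel of the evaluation $G^*\to k(x)$ at the vector $\lambda\in G(x)$, and equals it by colength. In other words,
$$\varphi(x,G,[q],[\lambda])=(x,G^*,[\lambda]).$$
Thus $W\to Z\times_BZ'$ is a bijection onto the incidence variety $\{q(\lambda)=0\}$. This variety is smooth, so the bijection is an isomorphism by Zariski's main theorem.

We have shown that dualizing is a Mukai flop $M\dashrightarrow M'$ with center $Z$. By Proposition \ref{prop:duality}, so is $\ee$. It extends to an isomorphism exactly when $r=2$. In that case $d=1$, and $r\le t<r+d$ means $t=2$. \qed

\begin{remark}
Write $\kp_x=\Psi(k(x))$, so that $\DD(k(x))=\kp_x[-1]$. Applying $\DD$ to $0\to E'\to G^*\to k(x)\to0$ gives
$$0\longrightarrow\Psi(G)[1]\longrightarrow\DD(E')\longrightarrow\kp_x\longrightarrow0 .$$
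So the center of the inverse flop consists of the non-split extensions of a sheaf $\kp_x$ by a sheaf in $M_{\hX}(\hat u)$. This is the description given in \cite[Section 4.2]{BH}.
\end{remark}

\section{Comparison of the Picard groups}

In this section $t\ge0$ is arbitrary. We do not need to know the indeterminacy locus of $\ee$, since the triviality of the canonical bundles suffices.

\begin{theorem}\label{thm:pic}
The birational map $\ee$ identifies open subsets of $M_X(v)$ and $M_{\hX}(\hat v)$ whose complements have codimension at least two. In particular, it induces an isomorphism
$$\Pic(M_X(v))\cong\Pic(M_{\hX}(\hat v)).$$
\end{theorem}

\begin{corollary}
Let $w$ have positive rank, coprime to its fiber degree, and let $t(w)\ge0$. Then $\Pic(M_X(w))\cong\Pic(\Hilb^{t(w)}(X))$.
\end{corollary}

\begin{proof}
Each step of the Euclid-Fourier-Mukai algorithm is a twist by a line bundle followed by a map to which Theorem \ref{thm:pic} applies.
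\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pic}]
By Proposition \ref{prop:birational}, $\ee$ is a birational map between smooth projective varieties. Both are symplectic, so both have trivial canonical bundle. Let $U$ and $V$ be the largest open sets to which $\ee$ and $\ee^{-1}$ extend as morphisms. Their complements have codimension at least two.

Let $\omega$ be a nowhere vanishing form of top degree on $M_{\hX}(\hat v)$. The form $\ee^*\omega$ on $U$ is not zero, and it extends to a section of the trivial canonical bundle of $M_X(v)$. So it vanishes nowhere. Hence $\ee|_U$ is \'etale and birational, and is an open embedding by Zariski's main theorem. This gives $\ee(U)\subset V$, and by symmetry $\ee^{-1}(V)\subset U$. Therefore $U\cong V$, and
\[
\Pic(M_X(v))=\Pic(U)\cong\Pic(V)=\Pic(M_{\hX}(\hat v)).\qedhere
\]
\end{proof}

\end{document}
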